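# Simultaneous saturation in the Greene–Kleitman theorem: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene and Kleitman proved that every finite poset has a chain partition that is both $k$- and $(k+1)$-saturated. We prove one further law: if some chain partition is $(k-1)$- and $(k+1)$-saturated, then some chain partition is saturated at all of $k-1,k,k+1$. We then show that there are no other laws: every pattern of simultaneous saturation consistent with these two occurs. We also classify the patterns that occur with prescribed Greene–Kleitman numbers, under a size hypothesis that is sharp up to a polynomial factor. With no size hypothesis, we determine the least possible pattern. Chappell's characterization of the Greene–Kleitman numbers of polyunsaturated posets and graphs is a special case.

## 1. Introduction

Posets are finite and nonempty. Intervals are intervals of integers, and $[n]=[1,n]$.

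Let $d_k(P)$ be the largest size of a union of $k$ antichains of $P$, with $d_0=0$. Every partition $\mathcal C$ of $P$ into chains satisfies
$$d_k(P)\le m_k(\mathcal C):=\sum_{C\in\mathcal C}\min(k,|C|).$$
The partition is *$k$-saturated* if equality holds, and *$S$-saturated* if it is $k$-saturated for all $k\in S$.

Let $c$ be the height of $P$, that is, the largest size of a chain. Every chain partition is $k$-saturated for $k\ge c$. We therefore define the *saturation complex*
$$\mathcal K(P)=\{S\subseteq[c-1]: P\text{ has an }S\text{-saturated chain partition}\}.$$
Here a *complex* is a nonempty family of sets closed under taking subsets. Its members are *faces*, and its maximal members are *facets*.

The *profile* of $P$ is $b=(b_1,\dots,b_c)$, where $b_k=d_k-d_{k-1}$. It is a nonincreasing sequence of positive integers [GK]. For any such sequence put $b_{c+1}=0$, call the numbers $b_k-b_{k+1}$ its *drops*, and let
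$$D=\{k\in[c]:b_k>b_{k+1}\}.$$

The same definitions apply to graphs, with cliques for chains and independent sets for antichains. A graph is *SGK* if every induced subgraph has a $\{k,k+1\}$-saturated clique partition for every $k$.

### Previous results

* Greene and Kleitman [GK] proved that every poset has a $\{k,k+1\}$-saturated chain partition, for every $k$. Thus comparability graphs are SGK. They also gave a poset with no $\{1,3\}$-saturated partition.

* If $b_k=b_{k+1}$, every $k$-saturated partition is also $(k-1)$- and $(k+1)$-saturated (cf. [GK, Lemma 3.7] and [C, Lemma 3.2]). Indeed, by concavity of $k\mapsto m_k$,
$$m_{k-1}+m_{k+1}\le 2m_k=2d_k=d_{k-1}+d_{k+1}.\tag{1}$$

* West [W] constructed *polyunsaturated* posets of every height $c\ge4$. These are the posets for which $\mathcal K(P)$ contains no pair of nonconsecutive integers.

* Chappell [C, Theorem 3.3] proved that $b$ is the profile of a polyunsaturated SGK graph if and only if $b_2>b_3>\dots>b_{c-1}$. The graph can then be taken to be the comparability graph of a poset of dimension at most 2.

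To my knowledge, Chappell's theorem is the strongest previous result on which saturation complexes occur. It concerns one complex, the path $1,2,\dots,c-1$. We treat all complexes.

### New results

**Theorem 1.** Let $k\ge2$. If a poset has a $\{k-1,k+1\}$-saturated chain partition, then it has a $\{k-1,k,k+1\}$-saturated chain partition.

Call a complex on $[c-1]$ *$b$-admissible* if it satisfies the following conditions.

* **(A1)** Every subset of $[c-1]$ of the form $\{k\}$ or $\{k,k+1\}$ is a face.
* **(A2)** If $F$ is a face and $k\in F\setminus D$, then $(F\cup\{k-1,k+1\})\cap[c-1]$ is a face.
* **(A3)** If $\{k-1,k+1\}$ is a face, then so is $\{k-1,k,k+1\}$.

**Theorem 2.** Let $b=(b_1,\dots,b_c)$ be a nonincreasing sequence of positive integers.

(a) The saturation complex of every poset with profile $b$ is $b$-admissible.

(b) If every nonzero drop of $b$ is at least $c^3\,2^{c/2}$, then every $b$-admissible complex is the saturation complex of a poset with profile $b$.

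(c) For $c\ge9$, statement (b) becomes false if $c^3\,2^{c/2}$ is replaced by a positive integer smaller than $c^{-5/2}\,2^{c/2}$.

If all drops are large, then (A2) is vacuous. This gives an unconditional classification.

**Corollary 3.** A complex on $[c-1]$ is the saturation complex of a poset of height $c$ if and only if it satisfies (A1) and (A3).

For example, the simultaneously saturable pairs can form any graph on $[c-1]$ that contains the path: take its clique complex. West's theorem is the case of the path itself. Also, for each $c\ge5$ there is a poset of height $c$ in which any $c-2$ of the $c-1$ bounds can be attained together, but not all of them. For $c=4$ there is no such poset.

For arbitrary profiles we determine the least saturation complex. Let $\mathcal K_b$ consist of the sets $S\subseteq[c-1]$ such that no element of $D$ lies strictly between two elements of $S$.

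**Theorem 4.** Let $b$ be any nonincreasing sequence of positive integers. Every SGK graph $\Gamma$ with profile $b$ satisfies $\mathcal K(\Gamma)\supseteq\mathcal K_b$. Some poset $P$ of dimension at most 2 has profile $b$ and satisfies $\mathcal K(P)=\mathcal K_b$.

The complex $\mathcal K_b$ has no nonconsecutive pair exactly when $[2,c-2]\subseteq D$, that is, when $b_2>\dots>b_{c-1}$. So Theorem 4 contains Chappell's theorem.

Theorem 2(a) follows from the Greene–Kleitman theorem, (1) and Theorem 1. We prove Theorem 1 in §2, Theorem 4 in §4, Theorem 2(b) in §5 and Theorem 2(c) in §6.

## 2. Proof of Theorem 1

We use network flows, following the approach of Fomin [Fo] and Frank [Fr]; see also [BF]. The main step is to shortcut an augmenting path so that it damages at most two chains of size $k$.

Let $n=|P|$. A *family* is a set of disjoint nonempty chains. For a family $\mathcal A$ put
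$$e_j(\mathcal A)=\sum_{C\in\mathcal A}(|C|-j).$$
A union of $j$ antichains misses at least $|C|-j$ elements of each chain $C$. Hence $e_j(\mathcal A)\le n-d_j$. Call $\mathcal A$ *$j$-optimal* if equality holds.

If $\mathcal A$ is a subfamily of a chain partition $\mathcal C$, then
$$m_j(\mathcal C)\le n-e_j(\mathcal A).\tag{2}$$
Equality holds if $\mathcal A$ contains all chains of $\mathcal C$ of size greater than $j$ and none of size less than $j$.

Choose a $\{k-1,k+1\}$-saturated partition $\mathcal C$ with $m_k(\mathcal C)$ as small as possible, and suppose that it is not $k$-saturated. Let $\mathcal L$ consist of its chains of size at least $k+1$, and $\mathcal M$ of its chains of size $k$. Then $\mathcal L$ is $(k+1)$-optimal but not $k$-optimal, and $\mathcal L\cup\mathcal M$ is $(k-1)$-optimal.

**An augmenting path.** Form a network with a source $\sigma$, a sink $\tau$, and nodes $x',x''$ for each $x\in P$. Its arcs are:

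* $x'\to x''$, of gain 1;
* $\sigma\to x'$ and $x''\to\tau$, of gain 0;
* $x''\to y'$ whenever $x<y$, of gain 0.

Families correspond to $0/1$ flows. The value of the flow is the number of chains, and its gain is the number of covered elements.

The residual digraph of $\mathcal L$ is obtained by reversing the arcs that $\mathcal L$ uses and negating their gains. Pushing one unit along a residual cycle, $\sigma\tau$-path or $\tau\sigma$-path produces another family. If the gain of the cycle or path is $g$, then $e_j$ changes by $g$, $g-j$ or $g+j$, respectively.

Since $\mathcal L$ is $(k+1)$-optimal, these three kinds of objects have gain at most $0$, $k+1$ and $-(k+1)$, respectively. Deleting cycles from a walk therefore gives:

$(*)$ Every residual $\sigma\tau$-walk has gain at most $k+1$. A walk with gain $k+1$ contains a $\sigma\tau$-path with gain $k+1$.

By the Greene–Kleitman theorem there is a $k$-optimal family. The difference between its flow and that of $\mathcal L$ decomposes into residual cycles, $\sigma\tau$-paths and $\tau\sigma$-paths. At least one of these increases $e_k$. By the bounds above, it is a $\sigma\tau$-path $Q$ of gain $k+1$.

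**Shortcutting.** Each $M\in\mathcal M$ is disjoint from the chains of $\mathcal L$. It therefore defines a residual $\sigma\tau$-path $Q_M$ of gain $k$. For $x\in M$, if $Q$ visits $x'$ or $x''$, then it uses the arc $x'\to x''$. In that case we say that $Q$ *meets* $x$.

For such an $x$, let $g(x)$ be the gain of $Q$ up to $x''$, and let $p(x)$ be the gain of $Q_M$ up to $x''$. Switching from one of these paths to the other at $x''$ gives two walks. By $(*)$,
$$p(x)+k+1-g(x)\le k+1,\qquad g(x)+k-p(x)\le k+1.$$
Thus $g(x)-p(x)\in\{0,1\}$.

* If $g(x)=p(x)$, call $x$ *initial*. Replacing the part of $Q$ before $x''$ by that of $Q_M$ preserves the gain.
* If $g(x)=p(x)+1$, call $x$ *final*. Replacing the part of $Q$ after $x''$ by that of $Q_M$ preserves the gain.

List the elements of $\bigcup\mathcal M$ met by $Q$, in order along $Q$. Let $x$ be the last initial element of the list, and let $y$ be the next element. If no element is initial, let $y$ be the first element. Then $y$, if it exists, is final.

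Make the replacements at $x$ and at $y$, omitting either one if its element does not exist. The resulting walk has gain $k+1$ and meets at most two chains of $\mathcal M$. By $(*)$, some $\sigma\tau$-path $Q^*$ has both properties.

**The contradiction.** Push one unit along $Q^*$ to obtain a family $\mathcal L^*$. Let $\mathcal M^*$ consist of the chains of $\mathcal M$ not met by $Q^*$. Then $\mathcal L^*\cup\mathcal M^*$ is a family, and
$$e_{k+1}(\mathcal L^*)=e_{k+1}(\mathcal L),\qquad e_k(\mathcal L^*)=e_k(\mathcal L)+1,$$
$$e_{k-1}(\mathcal L^*\cup\mathcal M^*)\ge \bigl(e_{k-1}(\mathcal L)+2\bigr)+\bigl(|\mathcal M|-2\bigr)=e_{k-1}(\mathcal L\cup\mathcal M).$$
Complete this family to a partition $\mathcal C^*$ by adding singletons. By (2), $\mathcal C^*$ is $\{k-1,k+1\}$-saturated and $m_k(\mathcal C^*)<m_k(\mathcal C)$. This contradicts the choice of $\mathcal C$. ∎

## 3. Tools for the constructions

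### Block posets

Start with a finite poset of *blocks*. Give each block a finite, possibly empty, set of positive integers, called its *colours*. Distinct comparable blocks must have disjoint colour sets. Replace each block by a chain with one element of each of its colours, and order elements of different blocks as the blocks are ordered. We call the result a *block poset*.

We specify the order on the blocks by generating relations. Juxtaposition denotes a union of blocks, and empty chains in a partition are ignored. Every chain of elements lies in the union of a maximal chain of blocks.

The elements of any one colour form an antichain. Hence the set $A_k$ of elements of colour at most $k$ is a union of $k$ antichains. Call a chain *$k$-good* if its colour set contains $[k]$ or is contained in $[k]$. Call a chain partition $k$-good if all its chains are.

**Lemma 5.** If a block poset has a $k$-good chain partition, then $d_k=|A_k|$, and a chain partition is $k$-saturated if and only if it is $k$-good.

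*Proof.* Every chain $C$ satisfies $|C\cap A_k|\le\min(k,|C|)$, with equality exactly when $C$ is $k$-good. Sum over the chains of a partition $\mathcal C$ and use $|A_k|\le d_k\le m_k(\mathcal C)$. ∎

We use two immediate observations throughout.

* **(G1)** A chain whose colour set contains $[p]$ and is contained in $[q]$ is $k$-good for every $k\notin(p,q)$.
* **(G2)** A $k$-good chain containing a colour greater than $k$ contains every colour in $[k]$.

A chain with colour set $[q]$ is *standard*. Such a chain is $k$-good for every $k$.

### Disjoint unions

Say that a poset $R$ has *type* $(n_1,\dots,n_t)$ if $d_k(R)=\sum_i\min(k,n_i)$ for all $k$. A poset has profile $b$ exactly when it has the type in which each $i\in D$ occurs $b_i-b_{i+1}$ times.

**Lemma 6.** Suppose that the types of $R_1,\dots,R_s$ use only numbers in $D$, and together use each $i\in D$ at most $b_i-b_{i+1}$ times. Then there is a poset $P$ with profile $b$ that has an $S$-saturated partition if and only if every $R_j$ has one. If all $R_j$ have dimension at most 2, so does $P$.

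*Proof.* Take the disjoint union of the $R_j$ and of chains supplying the missing terms of the type. Both $d_k$ and $m_k$ are additive over disjoint unions. So a partition is $k$-saturated if and only if its restriction to every summand is. A chain, taken as a single part, is $k$-saturated for all $k$. Finally, disjoint unions preserve dimension at most 2. ∎

## 4. Proof of Theorem 4

Let $\Gamma$ be SGK with profile $b$, let $\emptyset\ne S\in\mathcal K_b$, and put $k=\min S$. Take a $\{k,k+1\}$-saturated partition. No element of $D$ lies in $(k,\max S)$, so repeated use of (1) shows that this partition is saturated throughout $[k,\max S]$. Thus $\mathcal K_b\subseteq\mathcal K(\Gamma)$.

The construction is a weighted version of Chappell's posets. For $c=1$ take an antichain. For $c\ge2$, write $D\setminus\{1\}=\{q_1<\dots<q_m=c\}$ and put $q_0=1$. Take blocks with the following colours, for $1\le i\le m$:
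$$U:\{c\},\qquad L_i:[1,q_{i-1}),\qquad X_i:[q_{i-1},q_i),\qquad H_i:\{q_i\}\setminus\{c\}.$$
The generating relations are
$$U<X_1<\dots<X_m,\qquad L_i<X_i<H_i.$$
Call the resulting block poset $R$.

For $1\le i\le m$, partition $R$ into the chain $UX_1\cdots X_iH_i$, the chains $L_jH_j$ for $j<i$, the chain $L_i$, and the chains $L_jX_jH_j$ for $j>i$. By (G1), this partition is $k$-good for $q_{i-1}\le k\le q_i$. Every partition is $k$-good for $k\ge c$. So Lemma 5 applies for all $k$, and counting colours shows that $R$ has type $(q_1,\dots,q_m)$.

Suppose that a partition is $\{k,l\}$-saturated, where $k<l<c$ and some element of $D$ lies in $(k,l)$. Choose $i$ with $q_{i-1}\le k<q_i$. Then $q_i<l$.

By (G2), the chain $C$ containing $U$ has every colour in $[l]$. It lies in some $UX_1\cdots X_jH_j$, and necessarily $j>i$. Hence $C$ contains the element of colour $k$ in $X_i$, and does not contain $H_i$.

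That element is the only one of colour $k$ comparable with $H_i$. So the chain containing $H_i$ has colour $q_i>k$ but lacks colour $k$, contradicting (G2).

Finally, the order on $R$ is the intersection of the two linear orders
$$U,\ L_1,X_1,H_1,\ L_2,X_2,H_2,\ \dots,\ L_m,X_m,H_m$$
and
$$L_m,\dots,L_2,\ U,\ X_1,\dots,X_m,\ H_m,\dots,H_1,$$
where each block is listed in increasing order and $L_1=H_m=\emptyset$. So $R$ has dimension at most 2.

Lemma 6 now gives a poset $P$ of dimension at most 2 with profile $b$ and $\mathcal K(P)\subseteq\mathcal K_b$. Equality follows from the first paragraph. ∎

## 5. Proof of Theorem 2(b)

Fix a $b$-admissible complex $\mathcal K$. For $k\in[c-1]$, let $k^-$ be the largest element of $D\cup\{0\}$ smaller than $k$. Let $k^+$ be the smallest element of $D$ larger than $k$.

### 5.1 Minimal nonfaces

**Lemma 7.** If $F$ is a facet and $k\in[c-1]\setminus F$, then $F\cap(k^-,k^+)=\emptyset$.

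*Proof.* Otherwise choose $i\in F\cap(k^-,k^+)$ closest to $k$. Then $i\notin D$. By (A2) and the maximality of $F$, the neighbour of $i$ in the direction of $k$ also lies in $F$. This is a contradiction. ∎

**Lemma 8.** Let $S\subseteq[c-1]$ be a minimal nonface, and put $l=\max S$ and $a=l^-$.

1. We have $\min S<a$. In particular, $a\in D$ and $a\ge2$.
2. We have $S\cap(a,l)=\emptyset$.
3. If $a\in S$, then $l=a^+\in D$.
4. If $a\in S$ and $l=a+1$, then $\min S\le a-2$.

*Proof.* By (A1), some facet $F$ contains $\{l-1,l\}\cap[c-1]$. If $k\ge1$ and $a\le k<l-1$, then $l-1\in(k^-,k^+)$, so $k\in F$ by Lemma 7. Thus $[a,l]\cap[c-1]$ is a face, which proves part 1.

For $s\in S$, a facet containing $S\setminus\{s\}$ omits $s$. Lemma 7 gives $S\cap(s^-,s^+)=\{s\}$. Taking $s=l$ and $s=a$ proves parts 2 and 3.

If part 4 fails, then $S=\{a-1,a,a+1\}$. By minimality $\{a-1,a+1\}$ is a face, contradicting (A3). ∎

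Call $E=S\cap\{a,l\}$ the *tail* of $S$. It equals $\{l\}$ or $\{a,l\}$, and $S\setminus E$ is a nonempty subset of $[a-1]$. In particular, $E$ is a face. There are fewer than $2c$ possible tails.

**Proposition 9.** For every tail $E$ there is a poset $R_E$ with the following properties.

(i) Its type has at most $\frac12c^2\,2^{c/2}$ terms, all in $D$.

(ii) It has an $F$-saturated partition for every facet $F$ of $\mathcal K$.

(iii) It has no $S$-saturated partition for any minimal nonface $S$ with tail $E$.

Theorem 2(b) follows by applying Lemma 6 to all the posets $R_E$. Their types have fewer than $c^3\,2^{c/2}$ terms in total, and every nonface contains a minimal nonface.

We now prove the proposition. Fix $E$, and put $l=\max E$ and $a=l^-$. The idea is that saturation at $l$ forces one chain to make a choice. It can choose a facet containing $E$, which destroys saturation at every index below $a$ outside that facet. When $a\in E$ it has one further choice, which serves the facets that omit $a$.

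### 5.2 Encoding the facets in a digraph

Let
$$\mathcal J=\{(F\cap[a])\cup\{a\}:F\text{ is a facet containing }E\}.$$
This family is nonempty. A *run* of $J\in\mathcal J$ is a maximal interval of $[a]$ that is contained in $J$ or disjoint from $J$. A run disjoint from $J$ is a *gap*. For every run $I$,
$$\max I\in D\ \text{ if }I\subseteq J,\qquad \max I+1\in D\cap[a]\ \text{ if $I$ is a gap}.\tag{3}$$
Indeed, the number in question either equals $a$, or lies in the facet $F$ and has a neighbour in $[c-1]\setminus F$. In the second case, (A2) and the maximality of $F$ force it to lie in $D$.

We represent the sets $J$ by paths. To keep the digraph small, paths share their first halves and their second halves. This is a standard device in switching theory, going back to Shannon [S].

Put $h=\lfloor a/2\rfloor$. To a run $I$ of $J$ associate

* the *low node* $(I,\,J\cap[h])$ if $\max I\le h$;
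* the *high node* $(I,\,J\cap(h,a])$ if $\max I>h$.

Equal pairs arising from different sets $J$ are the same node. Write $I_v$ for the interval of a node $v$. The node determines whether $\max I_v\in J$, and hence whether $I_v$ is a gap.

For each $J\in\mathcal J$, draw an arc from the node of each run to the node of the next run. A *route* is a directed path $v_1,\dots,v_m$ with $1\in I_{v_1}$ and $a\in I_{v_m}$. Each $J$ defines a route.

*Conversely, every route is the route of some $J\in\mathcal J$.* A low node determines the preceding run and its node, so it has at most one in-neighbour. Likewise, a high node has at most one out-neighbour. A route consists of low nodes followed by at least one high node. Choose a set $J$ that produces the arc from its last low node to its first high node. If there is no low node, choose a set $J$ that produces its first node. By the uniqueness of neighbours, the route is that of $J$.

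Every $J$ contains $a$, so each interval occurs in at most $2^h$ nodes. Since $a\le c-2$, the number of nodes is at most
$$\binom{a+1}{2}2^h\le\tfrac14c^2\,2^{c/2}.\tag{4}$$

### 5.3 The poset $R_E$

Take four blocks with colours
$$U:(a,l^+]\setminus\{l\},\qquad T:\{l\},\qquad V:[a],\qquad V':[a].$$
For each node $v$, take three blocks with colours
$$L_v:[1,\min I_v),\qquad X_v:I_v,\qquad H_v:\begin{cases}\{\max I_v+1\}&\text{if $I_v$ is a gap},\\ \emptyset&\text{otherwise}.\end{cases}$$
The generating relations are:

* $U<V$ and $V'<T$;
* $L_v<X_v<H_v$ for every node $v$;
* $X_v<X_w$ for every arc $v\to w$;
* $U<X_v$ if $1\in I_v$, and $X_v<T$ if $a\in I_v$.

Apart from $U$, colours increase along the order, and the colours of $U$ occur in no other block so far. Thus comparable blocks have disjoint colours. Call $V$, $V'$ and the chains $L_vX_vH_v$ *default chains*.

If $E=\{l\}$, the construction is complete. If $E=\{a,l\}$, put $p=a^-$ and add one of the following two parts.

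**Case I: $l\ge a+2$.** Add blocks with colours
$$Y:[p],\qquad Y':[p]\cup(a,l),\qquad Z:(p,a]\cup\{l\}.$$
The new relations are $U<Y<Z$ and $Y'<Z$. The new default chains are $Y$ and $Y'Z$, of sizes $p$ and $l$.

**Case II: $l=a+1$.** Here $a\ge3$ by Lemma 8. Add blocks with colours
$$Y_1,Y_2,Y_4:[a]\setminus\{a-1\},\qquad Y_3:[p]\setminus\{a-1\},$$
$$Z_1,Z_2:\{a-1\},\qquad Z_3:[p]\cap\{a-1\},\qquad Z_4:\{a-1,a+1\}.$$
The new relations are $Y_i<Z_i$ and $Y_i<Z_{i+1}$, with indices modulo 4, together with $U<Y_1$ and $Z_2<T$. The new default chains are the four chains $Y_iZ_i$, of sizes $a,a,p,l$.

In both cases comparable blocks still have disjoint colours. In particular, $Y'$ is incomparable with $U$, and $Z$ and $Z_4$ are incomparable with $T$.

The default chains partition $R_E\setminus(U\cup T)$ and are all standard. By (3) and Lemma 8, their nonzero sizes lie in $D$.

### 5.4 Proof of (i) and (ii)

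We describe three kinds of partitions. In each, all blocks not mentioned stay in their default chains. The claims of goodness follow from (G1).

**The split partition.** Use the chains $UV$ and $V'T$. This partition is $k$-good for $k\notin(a,l^+)=(l^-,l^+)$.

**The partition of $J\in\mathcal J$.** Let $v_1,\dots,v_m$ be the route of $J$. Use the standard chain $UX_{v_1}\cdots X_{v_m}T$ and the chains $L_{v_i}H_{v_i}$. If $I_v$ is a gap, then $L_vH_v$ is $k$-good for $k\notin I_v$. Otherwise $L_vH_v$ is standard. So this partition is $k$-good for all $k\in J$ and all $k\ge a$.

**The special partition,** defined when $E=\{a,l\}$.

* In Case I, use $UYZ$, $Y'$ and $V'T$.
* In Case II, use $UY_1Z_2T$, $Y_2Z_3$, $Y_3Z_4$ and $Y_4Z_1$.

In each list the first chain is standard. The colour sets of the other chains contain $[p]$ and are contained in $[l]$. So this partition is $k$-good for $k\notin(p,l)=(a^-,a^+)$.

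The split partition is $k$-good for $k\le a$, and the partition of any $J$ is $k$-good for $k\ge a$. By Lemma 5, for every $k$ we have $d_k=|A_k|$, and $k$-good is equivalent to $k$-saturated.

The set $V\cup U\cup T$ has one element of each colour in $[l^+]$. Hence the type of $R_E$ is the list of sizes of the nonempty default chains, with the size $a$ of $V$ replaced by $l^+$. By (4), its length is at most
$$\tfrac14c^2\,2^{c/2}+6\le\tfrac12c^2\,2^{c/2},$$
since $c\ge a+2\ge4$. This proves (i).

For (ii), let $F$ be a facet.

* If $l\notin F$, the split partition is $F$-saturated, by Lemma 7.
* If $a\in E\setminus F$, the special partition is $F$-saturated, again by Lemma 7.
* Otherwise $E\subseteq F$, and the partition of $(F\cap[a])\cup\{a\}$ is $F$-saturated.

### 5.5 Proof of (iii)

Let $S$ be a minimal nonface with tail $E$. Suppose that some chain partition is $k$-good for every $k\in S$. Let $C$ be its chain containing the element of colour $l+1$ in $U$. By (G2), $C$ has every colour in $[l]$.

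The maximal chains of blocks through $U$ have the forms
$$UV,\quad UX_{v_1}\cdots X_{v_i}H_{v_i},\quad UY_1Z_1,\quad UX_{v_1}\cdots X_{v_m}T,\quad UYZ,\quad UY_1Z_2T,$$
where the relevant blocks exist. The first three lack colour $l$, so $C$ lies in one of the last three. In each of these, the blocks other than $U$ have all their colours in $[l]$. Hence $C$ contains those blocks entirely.

**Suppose that $C\subseteq UX_{v_1}\cdots X_{v_m}T$.** Then $v_1,\dots,v_m$ is the route of $J=(F\cap[a])\cup\{a\}$ for some facet $F\supseteq E$. Since $S\not\subseteq F$ and $S\setminus E\subseteq[a-1]$, some $s\in S$ lies in a gap $I_v$ of $J$, with $v$ on the route.

The element of $H_v$ has colour greater than $s$ and is not in $C$. Every other element comparable with it lies in or below $X_v$. So the only element of colour $s$ comparable with it lies in $X_v\subseteq C$. Its chain is therefore not $s$-good, a contradiction.

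**Suppose that $C\subseteq UYZ$.** We are in Case I, and $a\in S$. The block $Y'$ has an element of colour $a+1$, which is not in $C$. The only element of colour $a$ comparable with it lies in $Z\subseteq C$. Its chain is not $a$-good, a contradiction.

**Suppose that $C\subseteq UY_1Z_2T$.** We are in Case II. So $a\in S$, and $j:=\min S\le a-2$ by Lemma 8.

Let $C'$ be the chain containing the element of colour $a+1$ in $Z_4$. By (G2) it has every colour in $[a]$. It lies in $Y_3Z_4$ or in $Y_4Z_4$, and the former lacks colour $a$. Hence $Y_4\subseteq C'\subseteq Y_4Z_4$.

The element of $Z_1$ has colour $a-1>j$ and lies in neither $C$ nor $C'$. The only elements of colour $j$ comparable with it lie in $Y_1\subseteq C$ and $Y_4\subseteq C'$. Its chain is not $j$-good, a contradiction.

This proves Proposition 9, and with it Theorem 2(b). ∎

## 6. Proof of Theorem 2(c)

Suppose that (b) holds with a positive integer $N$ in place of $c^3\,2^{c/2}$. Take $b_k=N(c+1-k)$, so that every drop equals $N$. A poset with this profile has $n=N\binom{c+1}{2}\le Nc^2$ elements. Labelling elements along a linear extension shows that there are at most $2^{n^2/2}$ such posets up to isomorphism.

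Let $m=\lfloor(c-1)/2\rfloor\ge4$. Take all subsets of $[c-1]$ of size less than $m$, together with an arbitrary family of $m$-subsets. The result is a complex containing all triples, and (A2) is vacuous for $b$. So the complex is $b$-admissible.

There are $2^{\binom{c-1}{m}}$ such complexes, and each must be realized. Therefore
$$\frac{N^2c^4}{2}\ge\frac{n^2}{2}\ge\binom{c-1}{m}\ge\frac{2^{c-1}}{c}.$$
Thus $N\ge c^{-5/2}\,2^{c/2}$. ∎

## 7. Two questions left open

For profiles with small nonzero drops, Theorem 4 identifies the least saturation complex, and Theorem 2(c) shows that admissibility is not sufficient in general. We do not list all complexes that occur for such a fixed profile.

We also do not know whether Theorem 1 holds for all SGK graphs. This is the only obstacle to extending Theorem 2 and Corollary 3 to that class: (A1) and (A2) hold for SGK graphs, and all our constructions give comparability graphs.
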